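# Muon–quark fusion limits on vector leptoquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The LHC limits on the couplings of vector leptoquarks (vLQs) to muons and light quarks come from events with two hard muons. The direct-search limits are weakest for species that interfere destructively with the Drell–Yan process. We show that muon–quark fusion improves them. We obtain the next-to-leading-order difference between the vector and scalar fusion cross sections in closed form, for all five vLQ species and arbitrary anomalous gluon and photon couplings. It is finite when the coupling is defined through the partial width. For a range of anomalous couplings containing the minimal and Yang–Mills cases, the vector cross section is at least twice the scalar one. The decay distribution lowers this factor to no less than $3/2$ if the selection does not favour forward muons. Under this condition, a recent CMS search for scalars gives $x<0.49$ for the destructively interfering first-generation couplings of $V_2$ and $\widetilde V_2$ between 1.5 and 3.6 TeV. At 3.6 TeV, this is two to three times stronger than the existing direct-search limits.

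## I. Introduction

Five vLQ multiplets couple a quark to a charged lepton: $U_1$, $\widetilde U_1$, $V_2$, $\widetilde V_2$ and $U_3$ [1]. Das, Mandal, Mitra and Sharma [2] constrained all of them by combining pair, single and indirect production at leading order, including the interference with the Drell–Yan process. Their dimuon–dijet limits depend strongly on the sign of this interference. For a coupling $x=\sqrt{4\pi}$ to a muon and a first-generation quark, they reach 27–85 TeV when it is constructive, but only 5.3–12 TeV when it is destructive. Dimuon tails give further limits [2–4], and photon-initiated pair production has been revisited in Ref. [5].

The coupling limits above require two hard muons. A leptoquark can also appear as a muon–jet resonance, produced when a muon from one proton fuses with a quark from the other [6,7]. For scalars, this process is known at next-to-leading order (NLO) [8,9], and ATLAS [10] and CMS [11] have searched for it. For vectors, there are leading-order studies motivated by the flavour anomalies [12,13]. The closest earlier work is that of Korajac, Krack and Selimović [14], who computed the NLO corrections for $U_1$ with third-family couplings. We know of no NLO result covering all species and general anomalous couplings, and of no vLQ limit from the muon–jet data.

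We provide both by bounding the vector signal from below by the scalar signal that CMS simulated. The argument is analytic and uses no event generation.

We derive the cross-section bound in Sec. II and treat the event selection in Sec. III. Sec. IV contains the limits, and Sec. V summarises the results and their limitations.

## II. Resonant production of vector leptoquarks

Let $\chi$ be a component of a vLQ multiplet, with mass $M$ and electric charge $Q_\chi$. Following Refs. [2,15], we take

$$
\begin{aligned}
\mathcal L={}&-\tfrac12\chi^\dagger_{\mu\nu}\chi^{\mu\nu}+M^2\chi^\dagger_\mu\chi^\mu+\left(x\,\bar\psi_1\gamma^\mu P\psi_2\,\chi_\mu+{\rm h.c.}\right)\\
&-ig_s(1-\kappa)\chi^\dagger_\mu T^a\chi_\nu G^{a\mu\nu}-ieQ_\chi(1-\kappa_\gamma)\chi^\dagger_\mu\chi_\nu F^{\mu\nu}.
\end{aligned}\tag{1}
$$

Here $\chi_{\mu\nu}=D_\mu\chi_\nu-D_\nu\chi_\mu$ with $D=\partial-ig_sT^aG^a-ieQ_\chi A$, and $P$ is a chiral projector. The fields $\psi_{1,2}$ are the massless quark and muon, or their charge conjugates. The Yang–Mills case is $\kappa=\kappa_\gamma=0$, and the minimal case is $\kappa=\kappa_\gamma=1$.

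We write $\zeta$ for the ratio of $Q_\chi$ to the charge of the incoming muon. It equals $1/3$ or $5/3$ for up-type quarks and $2/3$ or $4/3$ for down-type quarks.

We compare $\chi$ with a scalar $S$ of the same mass and Yukawa coupling $\lambda$. At every order, we *define* the couplings through the partial widths into $q\mu$:

$$
\Gamma_\chi=\frac{x^2M}{24\pi},\qquad \Gamma_S=\frac{\lambda^2M}{16\pi}.\tag{2}
$$

For the scalar, this changes $\lambda^2$ from the convention of Ref. [9] by about $0.3\%$.

**Born process:** The cross section for a narrow resonance of spin $J$ is

$$
\sigma=\frac{4\pi^2(2J+1)\Gamma}{M^3}\sum_{ab}\int_\tau^1dz\,C_{ab}(z)\,\Lambda_{ab}(\tau/z),\tag{3}
$$

where $\tau=M^2/s$, $z=M^2/\hat s$, and $\Lambda_{ab}(\tau)=\tau\,d\mathcal L_{ab}/d\tau$ is the parton luminosity. At leading order, $C_{q\mu}=\delta(1-z)$. This gives the familiar ratio $\sigma_\chi/\sigma_S=2x^2/\lambda^2$ [16].

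**Higher orders:** The muon distribution is of order $\alpha^2\ln^2$ and the photon distribution is of order $\alpha\ln$. Four contributions therefore enter at NLO [8]:

1. $\mathcal O(\alpha_s)$ virtual corrections to $q\mu\to\chi$.
2. $\mathcal O(\alpha_s)$ emission, $q\mu\to\chi g$.
3. $\mathcal O(\alpha_s)$ gluon-initiated production, $g\mu\to\chi\bar q$.
4. $\mathcal O(\alpha)$ photon-initiated production, $\gamma q\to\chi\bar\mu$.

The first depends on the ultraviolet completion of Eq. (1), but we do not need it. For massless fermions of fixed chirality, the on-shell vertex has a single form factor. Loops and counterterms multiply it by the same number in production and in decay, so they cancel in $\sigma/\Gamma$. What remains is real emission in production, with its collinear counterterms, minus real emission in decay.

Let $R$ be the ratio of the real-emission squared amplitude to the Born one. In dimensional regularisation, its soft and collinear limits are the same for both spins. Hence $R_\chi-R_S$ is integrable and can be evaluated in four dimensions. The collinear counterterms also cancel in this difference.

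**Emission amplitude:** Consider the decay of $\chi$, with momentum $p$ and polarisation $\epsilon$, into two fermions and a gauge boson. The fermions have momenta $p_{1,2}$ and charges $Q_{1,2}$, with $Q=Q_1+Q_2$. The boson has momentum $k$, polarisation $\xi$ and coupling $g$. Since there is only one colour line, gluon emission is the special case $Q=Q_q=1$, $Q_\mu=0$, multiplied by $T^a$.

Define $y_i=2p_i\cdot k$, $Y=y_1+y_2$, $s_{12}=M^2-Y$, and $j^\mu=\bar u\gamma^\mu Pv$. Let

$$
\begin{aligned}
n_1&=\bar u\,\not\!\xi\,(\not\!p_1+\not\!k)\not\!\epsilon\,Pv,\qquad
n_2=\bar u\,\not\!\epsilon\,(\not\!p_2+\not\!k)\not\!\xi\,Pv,\\
\mathcal B&=(j\cdot k)(\xi\cdot\epsilon)-(j\cdot\xi)(k\cdot\epsilon).
\end{aligned}\tag{4}
$$

The current $j$ is conserved, so the longitudinal part of the $\chi$ propagator drops out. The three diagrams give

$$
\mathcal M=-xg\left[\frac{Q_1n_1}{y_1}+\frac{Q_2n_2}{y_2}-\frac QY\Big(2(\xi\cdot p)(j\cdot\epsilon)-(2-\kappa)\mathcal B\Big)\right].\tag{5}
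$$

The identity $\not\!\xi\not\!k\not\!\epsilon+\not\!\epsilon\not\!k\not\!\xi=2[(k\cdot\epsilon)\not\!\xi-(\xi\cdot\epsilon)\not\!k]$ implies $n_1+n_2=2(\xi\cdot p)(j\cdot\epsilon)-2\mathcal B$. Therefore

$$
\mathcal M=-xg\left[F\mathcal A-\frac{\kappa Q}{Y}\mathcal B\right],\qquad
\mathcal A=\frac{n_1}{y_1}-\frac{n_2}{y_2},\qquad F=Qw-Q_2,\tag{6}
$$

with $w=y_2/Y$. This is the factorisation behind the radiation zero in $W\gamma$ production [17].

The amplitude $\mathcal A$ is the standard one for a neutral vector, and it vanishes for $\epsilon\to p$. The spin sums are

$$
\begin{aligned}
\sum|\mathcal A|^2&=\frac{4(s_{12}^2+M^4-2y_1y_2)}{y_1y_2},\\
{\rm Re}\sum\mathcal A\mathcal B^*&=-2|j\cdot k|^2\left(\frac1{y_1}-\frac1{y_2}\right)=2(y_1-y_2),\\
\sum|\mathcal B|^2&=|j\cdot k|^2\left(1+\frac Y{M^2}\right)-\frac{Y^2\,j\cdot j^*}{4M^2}=2y_1y_2+\frac{s_{12}(y_1^2+y_2^2)}{2M^2}.
\end{aligned}\tag{7}
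$$

We used $|j\cdot k|^2=y_1y_2$ and $j\cdot j^*=-2s_{12}$. In the second line, the eikonal part of $\mathcal A$ contributes nothing to the real part. The rest follows from $\gamma^\alpha\not\!k\gamma_\alpha=-2\not\!k$ and $k^2=0$. The Born sum is $2x^2M^2$.

For the scalar, the same steps with $\not\!\epsilon\to1$ leave only the term proportional to $F$. Setting $r=s_{12}/M^2$, we find

$$
R_S=\frac{2g^2}{M^2}F^2\,\frac{s_{12}^2+M^4}{y_1y_2},\qquad R_\chi-R_S=\frac{2g^2}{M^2}\,D,\tag{8}
$$

$$
D=-2F^2+\kappa QF(2w-1)+\frac{\kappa^2Q^2}{8}\Big[4w(1-w)+r(2w^2-2w+1)\Big].\tag{9}
$$

After crossing, $R_S$ reproduces Eqs. (2.6) and (2.8) of Ref. [9].

**Coefficient functions:** Let $\Delta C=C^\chi-C^S$ for equal charges. A $2\to2$ channel contributes $(M^2/16\pi^2)\int R\,d\hat t/\hat s$ to $C$. Emission in the decay changes the width by the fraction $(M^2/16\pi^2)\int R\,(1-r)\,dr\,dw$.

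For an outgoing gluon, $F=w$ and $w$ is uniform on $[0,1]$. Then

$$
\bar D(r)\equiv\int_0^1D\,dw=-\frac23+\frac\kappa6+\frac{\kappa^2}{12}(1+r),\tag{10}
$$

$$
d\equiv-\int_0^1(1-r)\bar D(r)\,dr=\frac13-\frac\kappa{12}-\frac{\kappa^2}{18}.\tag{11}
$$

In $q\mu\to\chi g$, we have $r=1/z$ and $|d\hat t|/\hat s=(1-z)\,dw$. Subtracting the decay correction gives

$$
\Delta C_{q\mu}=\frac{\alpha_sC_F}{2\pi}\Big[d\,\delta(1-z)+(1-z)\bar D(1/z)\Big].\tag{12}
$$

For an incoming boson, we cross fermion 1, which reverses the sign of $R$. Now $y_2=\hat s$ and $y_1=\hat t$, so that

$$
1\le w\le 1/z,\qquad r=1-\frac1{zw},\qquad \frac{|d\hat t|}{\hat s}=\frac{dw}{w^2}.
$$

In the photon channel, fermion 2 is the quark. In units of the muon charge, $Q=\zeta$ and $F=1+\zeta(w-1)$. The gluon channel has the same form with $\zeta=1$. Thus

$$
\Delta C_{g\mu}=\frac{\alpha_sT_R}{2\pi}H(z;1,\kappa),\qquad
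\Delta C_{\gamma q}=\frac{\alpha}{2\pi}H(z;\zeta,\kappa_\gamma),\tag{13}
$$

where $H=-\int_1^{1/z}D\,dw/w^2$. With $\ell=\ln(1/z)$ and $\bar z=1-z$,

$$
\begin{aligned}
H(z;\zeta,\kappa)={}&2\left[\zeta^2\frac{\bar z}{z}+2\zeta(1-\zeta)\ell+(1-\zeta)^2\bar z\right]\\
&-\kappa\zeta\left[2\zeta\frac{\bar z}{z}+(2-3\zeta)\ell-(1-\zeta)\bar z\right]
+\kappa^2\zeta^2\,\frac{\bar z\,(4\ell+\bar z)}{16z}.
\end{aligned}\tag{14}
$$

Adding Eqs. (12) and (13) to the known scalar coefficients [8] gives the NLO fusion cross section of every vLQ.

As a check, consider a colourless resonance, for which $D=-2$. The method predicts a $\delta(1-z)$ term equal to $+1$, in units of $\alpha_sC_F/2\pi$. The known $\delta$ terms of Drell–Yan production and of $b\bar b\to H$ are $2\pi^2/3-8$ and $2\pi^2/3-2$. The corresponding width corrections are $3/2$ and $17/2$ [18]. Indeed, $(-8-\tfrac32)-(-2-\tfrac{17}2)=1$.

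**Lower bound:** Assume that the luminosities are non-negative and that $\Lambda_{q\mu}$ decreases above $\tau$, as it does for TeV masses. Let $-3\le\kappa\le1$ and $\kappa_\gamma\le1$. We show that each channel favours the vector.

1. *Quark–muon channel.* In this range $d>0$. For $r\ge1$, we have $\bar D(r)\ge\bar D(1)=-2d+\kappa^2/18\ge-2d$. The convolution of the bracket in Eq. (12) is therefore at least
$$
d\,\Lambda_{q\mu}(\tau)\left[1-2\int_0^1(1-z)\,dz\right]=0.
$$

2. *Incoming gluon or photon.* Eq. (9) can be written as
$$
-D=F\big[2-\zeta+\zeta(1-\kappa)(2w-1)\big]+\frac{\kappa^2\zeta^2}{8}\left[4w(w-1)+\Big(\frac1{zw}-1\Big)(2w^2-2w+1)\right].
$$
Every term is non-negative, because $F\ge1$, $0<\zeta\le5/3$, $\kappa\le1$ and $1\le w\le1/z$. Hence $H\ge0$.

3. *Different charges.* The crossed scalar matrix element is a positive function times $F^2$. The factor $F$ increases with $\zeta$, and its collinear limit does not depend on $\zeta$. The scalar cross section therefore increases with $\zeta$.

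It follows that, through NLO,

$$
\boxed{\ \sigma_\chi\ \ge\ 2\,\frac{x^2}{\lambda^2}\,\sigma_S\ }\tag{15}
$$

for any scalar that couples to the same quark and has $\zeta_S\le\zeta_\chi$. No further information on the parton distributions is needed.

## III. Recasting the muon–jet search

### A. Selection efficiencies

We compare the efficiencies at Born level. Let $\theta$ be the angle between the incoming and outgoing muons in the partonic rest frame. The numerators of the $q\mu\to q\mu$ amplitudes have moduli $\lambda^2\hat s$ for the scalar and $x^2\hat s(1+\cos\theta)$ for the vector. Vector events are thus scalar events with the weight

$$
W=\frac{x^4}{\lambda^4}(1+\cos\theta)^2\,
\frac{(\hat s-M^2)^2+M^2\Gamma_S^2}{(\hat s-M^2)^2+M^2\Gamma_{\rm tot}^2}
\ \longrightarrow\ \frac32\,\beta\,\frac{x^2}{\lambda^2}(1+\cos\theta)^2.\tag{16}
$$

The arrow denotes the narrow-width limit, and $\beta=\Gamma_\chi/\Gamma_{\rm tot}$ is the branching ratio.

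Write the muon and jet pseudorapidities as $\bar\eta+\Delta$ and $\bar\eta-\Delta$, and set $c=\tanh\Delta$. The quark comes from the beam moving along $\pm z$ with weight $f_\pm=f_q(\sqrt\tau e^{\pm\bar\eta})f_\mu(\sqrt\tau e^{\mp\bar\eta})$, and then $\cos\theta=\mp c$. With $a(\bar\eta)=(f_+-f_-)/(f_++f_-)$, the ratio of selected yields is

$$
\frac{\mathcal N_\chi}{\mathcal N_S}=\frac32\,\beta\,\frac{x^2}{\lambda^2}\,\big\langle1+c^2-2ac\big\rangle,\tag{17}
$$

where the average is over selected scalar events. Before selection, these events are symmetric under $\Delta\to-\Delta$, which exchanges the muon and jet directions. For an efficiency $\varepsilon(\bar\eta,\Delta)$, we therefore have

$$
-\langle ac\rangle\propto\int d\bar\eta\,(f_+-f_-)\int_0^1dc\;c\,\big[\varepsilon(\bar\eta,-\Delta)-\varepsilon(\bar\eta,\Delta)\big].\tag{18}
$$

The average in Eq. (17) is at least one in either of two cases:

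1. The efficiency is symmetric under the exchange. Eq. (18) then vanishes.
2. The ratio $f_q/f_\mu$ increases with momentum fraction, as expected for a valence quark, and the configuration with the more central muon is at least as efficient as its mirror image. Both factors in Eq. (18) then have the sign of $\bar\eta$.

The unselected average is $4/3$, so the vector efficiency is at least $3/4$ of the scalar one in both cases. For a completely arbitrary $\varepsilon$, the average is still at least $1-\langle a^2\rangle$.

One statement needs no narrow-width approximation. For $\beta=1$ and $x=\lambda$, the vector is narrower than the scalar, so $W\ge(1+\cos\theta)^2$ at every $\hat s$. Moreover, $W$ increases with $x$. In the two cases above, a scalar exclusion at $(M,\lambda)$ thus excludes all $x\ge\lambda$ at Born level, whatever the width.

### B. Resonance-search data

CMS searched for a muon–jet peak in $138\ {\rm fb}^{-1}$ of 13 TeV data [11]. Its signal contains only fusion, simulated at NLO. The benchmarks are a $u\mu$ scalar with $\zeta=1/3$ and a $b\mu$ scalar with $\zeta=2/3$. These are the smallest possible values of $\zeta$, so Eq. (15) covers every vLQ that couples to these quarks. We do not use Ref. [10], whose signal model also contains nonresonant exchange.

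The CMS preselection requires $|\eta|<2.4$ for both the muon and the jet, and its kinematic cuts are exchange symmetric at Born level. A boosted decision tree follows. It can break the symmetry through the muon pseudorapidity or the direction of a second, soft muon. We *assume* that the full selection satisfies one of the two conditions above. This gives weaker limits than taking equal vector and scalar efficiencies, as CMS does for pair production [19].

As in Ref. [2], we treat the experimental result as a limit on the selected yield. Smooth nonresonant effects are absorbed by the floating background. Like the scalar signal model, we neglect interference with $t$-channel $\gamma/Z$ exchange. That term is odd about the peak and is suppressed by $\alpha$ after integration.

Let $\lambda_u(M)$ be the CMS 95% CL limit on the $u\mu$ coupling. Let $\rho_d$ be the ratio of selected $d\mu$ and $u\mu$ scalar yields at equal mass and coupling. Combining Eq. (15) with the efficiency factor $3/4$ gives

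$$
\boxed{\ x<\lambda_u(M)\,\sqrt{\frac{2}{3\,(n_u+\rho_d\,n_d)}}\ }\tag{19}
$$

Here $n_q$ is the sum, over the degenerate components of the multiplet, of $\beta$ times the squared $q\mu$ coupling in units of $x^2$. We neglect quark mixing.

## IV. Exclusion limits

Eq. (19) converts the whole CMS curve. For numbers, we use only the published statement that the search extends the coverage to masses of 1.5–3.6 TeV and couplings of 0.2–0.6 [11]. We read this as $\lambda_u\le0.6$ over that mass range, and our values inherit its rounding. The limits below 3.6 TeV are stronger than those we quote.

Table I lists the results. For comparison, we scale the direct-search limits in Table V of Ref. [2] to 3.6 TeV using $x\propto M$. This scaling holds when indirect production and interference dominate.

It can be checked for the left-handed $U_1$ coupling. Taking single production to scale as $x^2$, Table II of Ref. [2] gives a yield of $11.0\,x^4-77.8\,x^2$ at 4 TeV. This turns positive at $x=2.66$, while the scaling gives $2.68$.

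**Table I.** Upper limits on couplings to a muon and a first-generation quark at $M=3.6$ TeV, in the notation of Ref. [2]. The second column gives the sign of the Drell–Yan interference.

| vLQ (coupling) | Sign | $n_u$ | $n_d$ | This work | At $\rho_d=0.3$ | Ref. [2], scaled |
|---|---|---|---|---|---|---|
| $U_1\ (x^{LL}_{10,12})$ | $-$ | 0 | 1/2 | $0.69/\sqrt{\rho_d}$ | 1.3 | 2.4 |
| $U_1\ (x^{RR}_{10,12})$ | $-$ | 0 | 1 | $0.49/\sqrt{\rho_d}$ | 0.89 | 1.6 |
| $V_2\ (x^{LR}_{20,12})$ | $-$ | 1 | 1 | $0.49/\sqrt{1+\rho_d}$ | 0.43 | 1.1 |
| $\widetilde V_2\ (x^{RL}_{21,12})$ | $-$ | 1 | 0 | $0.49$ | 0.49 | 1.3 |
| $\widetilde U_1\ (x^{RR}_{11,12})$ | $+$ | 1 | 0 | $0.49$ | 0.49 | 0.22 |
| $V_2\ (x^{RL}_{20,12})$ | $+$ | 0 | 1 | $0.49/\sqrt{\rho_d}$ | 0.89 | 0.47 |
| $U_3\ (x^{LL}_{30,12})$ | $+$ | 2 | 1/2 | $0.49/\sqrt{2+\rho_d/2}$ | 0.33 | 0.15 |

The value $\rho_d=0.3$ is an estimate. The NLO tables of Ref. [9], computed at 100 TeV, give $d\mu/u\mu$ ratios of 0.66, 0.55 and 0.48 at $M/\sqrt s=0.05$, 0.10 and 0.15. Extrapolating to $M/\sqrt s=0.28$ gives about 0.3. Wherever $n_u>0$, setting $\rho_d=0$ gives a limit that does not use this estimate.

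### A. The doublets

The clearest gains are for $\widetilde V_2$ and the $LR$ coupling of $V_2$. Each contains a charge-1/3 state that decays only to $u\mu$, as the CMS benchmark does. Dropping the $d\mu$ contribution,

$$
x^{RL}_{21,12}<0.49,\qquad x^{LR}_{20,12}<0.49\qquad(1.5\le M\le3.6\ {\rm TeV}).\tag{20}
$$

At 3.6 TeV, these improve on the scaled direct-search limits by factors of about 2.7 and 2.2. The width at the limit is $0.3\%$ of the mass.

Eq. (20) holds for all anomalous couplings in the range of Sec. II. It also avoids the effective-operator approximation that Ref. [2] used for the doublets.

### B. The singlets and the triplet

The $U_1$ limits improve on the scaled direct-search limits whenever $\rho_d>0.1$, and by a factor of about 1.8 at $\rho_d=0.3$. These values are indicative, since they depend on $\rho_d$ and the $LL$ width reaches $4\%$ of the mass.

For the constructively interfering couplings, including those of $\widetilde U_1$ and $U_3$, fusion gives an independent limit that is weaker than the one quoted in Ref. [2].

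### C. Bottom-quark couplings

For an exchange-symmetric selection, the CMS $b\mu$ limit $\lambda_b(M)$ gives $x<\lambda_b\sqrt{2/(3n_b)}$. Neglecting the top mass, $n_b=1$ for $V_2$ and the $RR$ coupling of $U_1$. For $U_3$ and the $LL$ coupling of $U_1$, $n_b=1/2$. Fusion does not constrain couplings to the top quark alone.

### D. Comparison with the dimuon tail

For destructive interference, the dimuon mass spectrum can give a stronger limit than the dimuon–dijet search [2]. For $\widetilde V_2$, we can bound its response at our limit.

Well above the $Z$ mass, the Standard Model helicity amplitudes are proportional to $g_2^2T^3_qT^3_\mu+g'^2Y_qY_\mu$. With $g_2^2=0.42$ and $g'^2=0.13$, the $u_R\mu_L$ amplitude supplies $8\%$ of the $u\bar u$ rate. It supplies less of the total rate, whatever the parton distributions.

The exchange of $\widetilde V_2$ affects only this amplitude. It multiplies it by $1-\delta$, where

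$$
0\le\delta\le\frac{3x^2m_{\mu\mu}^2}{g'^2M^2}.\tag{21}
$$

At $x=0.49$ and $M=3.6$ TeV, the right-hand side is $(m_{\mu\mu}/1.53\ {\rm TeV})^2$. The relative change in this part of the rate is $\delta^2-2\delta$. The full leading-order spectrum therefore changes by between $-8\%$ and $+15\%$ for all $m_{\mu\mu}\le2.5$ TeV.

CMS records only a few tens of dimuon events above 1.8 TeV, and its background uncertainties are several per cent [20]. This indicates that the mass spectrum has little sensitivity at our limit, although it does not replace a fit.

The two probes also differ in robustness. Another heavy state can cancel the vLQ amplitude in the dimuon tail, but such a contact term cannot remove a muon–jet peak.

## V. Summary and Discussions

We added muon–quark fusion to the processes that constrain vLQs at the LHC. Eqs. (12)–(14) determine its NLO cross section for all five species and arbitrary $\kappa$ and $\kappa_\gamma$. They imply the bound in Eq. (15), whose factor of two holds for any non-negative luminosities with $\Lambda_{q\mu}$ decreasing.

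Applied to the CMS muon–jet search, the bound gives Eq. (19). At 3.6 TeV, it strengthens the direct-search limits of Ref. [2] on the two destructively interfering first-generation doublet couplings by factors of two to three. The estimated gain for the two $U_1$ couplings is slightly below two.

The numerical limits have three restrictions:

1. The efficiency ratio is computed at Born level and rests on the stated condition on the CMS selection, which we have not verified by simulation.
2. The comparison with Ref. [2] uses its scaled direct-search limits. We have not established a point-by-point improvement over the dimuon-tail fits of Refs. [2–4].
3. We do not improve the limits for constructive interference or the mass limits at vanishing coupling.

The first restriction can be removed by applying the weight in Eq. (16) to the existing CMS scalar samples, without generating new events.

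## References

[1] I. Doršner, S. Fajfer, A. Greljo, J. F. Kamenik and N. Košnik, Phys. Rept. **641**, 1 (2016), arXiv:1603.04993.

[2] A. Das, T. Mandal, S. Mitra and R. Sharma, arXiv:2507.18295.

[3] CMS Collaboration, arXiv:2503.20023.

[4] L. Allwicher, D. A. Faroughy, F. Jaffredo, O. Sumensari and F. Wilsch, arXiv:2207.10714.

[5] T. Mandal, S. Mitra and R. Sharma, arXiv:2605.21148.

[6] J. Ohnemus, S. Rudaz, T. F. Walsh and P. M. Zerwas, Phys. Lett. B **334**, 203 (1994).

[7] L. Buonocore, U. Haisch, P. Nason, F. Tramontano and G. Zanderighi, arXiv:2005.06475; L. Buonocore, P. Nason, F. Tramontano and G. Zanderighi, arXiv:2005.06477.

[8] A. Greljo and N. Selimović, JHEP **03**, 279 (2021), arXiv:2012.02092.

[9] L. Buonocore, A. Greljo, P. Krack, P. Nason, N. Selimović, F. Tramontano and G. Zanderighi, arXiv:2209.02599.

[10] ATLAS Collaboration, arXiv:2507.03650.

[11] CMS Collaboration, arXiv:2608.28377.

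[12] U. Haisch and G. Polesello, arXiv:2012.11474.

[13] G. Hiller, D. Loose and I. Nišandžić, arXiv:2103.12724.

[14] A. Korajac, P. Krack and N. Selimović, arXiv:2311.13635.

[15] J. Blümlein, E. Boos and A. Kryukov, Z. Phys. C **76**, 137 (1997), arXiv:hep-ph/9610408.

[16] W. Buchmüller, R. Rückl and D. Wyler, Phys. Lett. B **191**, 442 (1987).

[17] K. O. Mikaelian, M. A. Samuel and D. Sahdev, Phys. Rev. Lett. **43**, 746 (1979).

[18] G. Altarelli, R. K. Ellis and G. Martinelli, Nucl. Phys. B **157**, 461 (1979); D. Dicus, T. Stelzer, Z. Sullivan and S. Willenbrock, Phys. Rev. D **59**, 094016 (1999); E. Braaten and J. P. Leveille, Phys. Rev. D **22**, 715 (1980).

[19] CMS Collaboration, Phys. Rev. D **109**, 112003 (2024), arXiv:2402.08668.

[20] CMS Collaboration, JHEP **07**, 208 (2021), arXiv:2103.02708.
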